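\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\De{\Delta}
\newcommand\de{\delta}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
\newcommand\mbf{\mathbf}
\newcommand\mc{\mathcal}
\newcommand\mr{\mathrm}

\begin{document}

\title[Recovering Disorder from Operator Data]{Recovering Disorder from Operator Data: Irreducibility and Rigidity of the Anderson Model}
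\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\De$ be the lattice Laplacian on $\Z^d$, $d\geq1$, and let $V$ be an i.i.d.\ potential with any nondegenerate single-site law, such as a Bernoulli law. We prove that, almost surely, the pair of operators $(\De,V)$ remembers the configuration $V$. More precisely, there is a set of potentials of full measure on which every bounded operator that intertwines $(\De,V)$ with $(\De,V')$ is a multiple of a lattice isometry. This set does not depend on the law, and it also has full measure for dependent fields with finite energy. The proof combines a linear form of bootstrap percolation with a classification of the unitaries of sublinear propagation that commute with $\De$.

As consequences, (i) the whole potential can be recovered from the return amplitudes at a single site, provided that the disorder can be switched on and off; (ii) the same holds with an unknown source and an unknown detector; and (iii) $\De$ and $V$ generate all bounded operators, so the model has no hidden symmetry.
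\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}

Fix $d\geq1$, and let $|x|$ denote the $\ell^1$ norm of $x\in\Z^d$. The Anderson model \cite{Anderson} is built from two self-adjoint operators on the complex Hilbert space $\ell^2=\ell^2(\Z^d)$:
\begin{enumerate}[(1)]
\item the lattice Laplacian, $\De f(x)=\sum_{|e|=1}f(x+e)$; and
\item multiplication by a random potential $V:\Z^d\to\R$.
\end{enumerate}
A lattice isometry is a map $\ga(x)=Ox+b$, where $O$ is a signed permutation matrix and $b\in\Z^d$. It acts on $\ell^2$ by the unitary $U_\ga\de_x=\de_{\ga(x)}$, which commutes with $\De$. Hence, if $V'\circ\ga=V$, then the pairs $(\De,V)$ and $(\De,V')$ are unitarily equivalent. Our subject is the converse.

\begin{question}
\label{Question: Main}
Does the pair $(\De,V)$, known only up to unitary equivalence, determine a typical realization of $V$ up to lattice isometry? Can this pair have symmetries that do not come from the lattice?
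\end{question}

If the single-site law has no atoms, then the question is elementary. The values of $V$ are distinct, so the eigenvectors of $V$ single out the sites. At the other extreme, a Bernoulli potential is just a projection of infinite rank and corank, and it offers no preferred basis. We have not found a treatment of this case in the literature for any $d\geq2$. We answer Question \ref{Question: Main} in every dimension and for every single-site law, and we do not need independence.

\begin{definition}
\label{Definition: Admissible}
A random coloring $\xi:\Z^d\to\{0,1\}$ has {\it finite energy} if there is a constant $p>0$ such that, for every $x\in\Z^d$,
\begin{align}
\label{Equation: Finite Energy}
p\leq\mbf P\big[\xi(x)=1~\big|~\xi(y),~y\neq x\big]\leq1-p\qquad\text{almost surely}.
\end{align}
A random potential $V$ is {\it admissible} if it is almost surely nonconstant and, for every $a\in\Q$, the coloring $\mbf 1_{\{V>a\}}$ is either almost surely constant or has finite energy.
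\end{definition}

Every i.i.d.\ potential whose single-site law is not a point mass is admissible. So is every Gibbs field with a bounded finite-range interaction on a finite set of two or more real values.

Given two potentials $V$ and $V'$, an {\it intertwiner} from $V$ to $V'$ is a bounded operator $U$ on $\ell^2$ such that
\begin{align}
\label{Equation: Intertwiner}
U\De=\De U\qquad\text{and}\qquad U\mbf 1_{\{V>a\}}=\mbf 1_{\{V'>a\}}U\quad\text{for all }a\in\R.
\end{align}
For bounded potentials, the second condition is equivalent to $UV=V'U$.

\begin{theorem}
\label{Theorem: Main}
There is a Borel set $\mc V\subset\R^{\Z^d}$, depending only on $d$, which contains every admissible random potential almost surely and has the following properties:
\begin{enumerate}[(1)]
\item If $V\in\mc V$, then every intertwiner from $V$ to itself is a multiple of the identity.
\item If $V,V'\in\mc V$, then every nonzero intertwiner from $V$ to $V'$ is a multiple of $U_\ga$, where $\ga$ is a lattice isometry such that $V'\circ\ga=V$.
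\end{enumerate}
\end{theorem}

Since (2) concerns all pairs in $\mc V$, it applies to two random potentials under any coupling, and their laws may differ.

\subsection{Applications}

Theorem \ref{Theorem: Main} yields two recovery results:
\begin{enumerate}[(i)]
\item Corollary \ref{Corollary: One Site}: Start a particle at the origin, switch the disorder on and off, and record the amplitude at the origin. These amplitudes determine $V$ on all of $\Z^d$, up to the isometries that fix the origin.
\item Corollary \ref{Corollary: Unknown Probes}: The source and the detector may be arbitrary unknown nonzero vectors. The amplitudes then determine $V$ and both vectors, up to the obvious ambiguities.
\end{enumerate}
The uniqueness theorems for lattice potentials in dimension $d\geq2$ that we know of use data from a boundary whose size grows with the sample. Here, one site and one scalar control suffice for the infinite lattice. Section \ref{Section: Identification} gives the background.

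A third consequence is structural, and is discussed in Section \ref{Section: Symmetries}:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item Corollary \ref{Corollary: Irreducible}: The Anderson Hamiltonians at any two distinct coupling constants generate all bounded operators on $\ell^2$.
\end{enumerate}

\subsection{Proof Technique}

There are several settings in which an intertwiner of Laplacians is known to be geometric. This holds if the intertwiner is an order isomorphism \cite{Arendt,KellerLenzSchmidtWirth}. Likewise, a Riemannian manifold is determined by the position of its Laplacian relative to the algebra of {\it all} multiplication operators \cite{Connes}. We have neither positivity nor the full multiplication algebra. We only have one multiplication operator $D$, which corresponds to a random coloring $\xi$, and we must locate the sites using $\De$ and $D$ alone. This is done with four observations.

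Firstly, consider the vectors that remain on the sites of color $1$ under the first $\rho$ powers of $\De$:
\[W=\big\{\psi\in\ell^2:(1-D)\De^k\psi=0\text{ for }0\leq k\leq\rho\big\}.\]
Intertwiners respect this space. For large $\rho$, it splits into finite-dimensional pieces that live on small, distant islands. This is true even when both colors percolate.

Secondly, the compressions of the operators $\De^kD\De^k$ to two different islands have no nonzero intertwiner. The reason is that each increase of $k$ exposes a new color at the tip of the support. Thus, these compressions serve as a label for the island.

Thirdly, every site is close to an island whose label is irreducible, and from which the site can be reached by a polynomial in $\De$ and $D$ of controlled degree. It follows that an intertwiner preserves distances in the ball of radius $R$ up to an error $O(\sqrt R)$.

Lastly, a unitary of sublinear propagation that commutes with $\De$ is a multiple of a translation (Lemma \ref{Lemma: Sublinear}). This removes the error.

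Several of these ideas have precedents. Rare patterns are used as markers throughout scenery reconstruction \cite{LoweMatzinger,Matzinger,MatzingerPachonPopov}, which is the closest earlier work. There, the data are random walk records, and in dimension $d\geq2$ the cited results need more than two colors. Our growth rule is a linear version of zero forcing \cite{AIM,BurgarthGiovannetti}. We analyze it by growth from rare seeds and induction on the dimension, as in bootstrap percolation \cite{Schonmann,vanEnter}. The exposure argument in the second observation is in the spirit of Koml\'os \cite{Komlos}. The passage from a unitary to a coarse equivalence also occurs in the rigidity theory of Roe algebras \cite{SpakulaWillett}. Finally, Lemma \ref{Lemma: Sublinear} rests on a lattice analog of the fact that symmetry operators of the Laplacian have polynomial coefficients \cite{Eastwood}. None of these works is needed as an input, and apart from textbook facts our proof is self-contained.

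\subsection{Questions of Optimality}

Some potentials must be excluded from $\mc V$. For example, part (1) of Theorem \ref{Theorem: Main} fails for every potential that is periodic or has a reflection symmetry.

It is also impossible to read off $V$ from a numerical invariant of the pair $(\De,V)$, such as a spectrum or a density of states. Indeed, a Borel function of $V$ that depends only on the unitary equivalence class of $(\De,V)$ is translation invariant, so it is almost surely constant in the i.i.d.\ case. For this reason, our recovery results involve a source and a detector.

Finally, we stress two limitations. Part (2) compares $V$ with the other members of $\mc V$, and not with all potentials. Moreover, our recovery results use a switched potential, and they do not show that one spectral measure of $\De+V$ determines $V$. See Open Problems \ref{Open Problem: All Potentials} and \ref{Open Problem: Static}.

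\subsection{Organization}

Section \ref{Section: Applications} derives the applications from Theorem \ref{Theorem: Main} and states some open problems. Section \ref{Section: Proof} contains the proof of the theorem.

\section{Applications and Open Problems}
\label{Section: Applications}

\subsection{Identification from a Single Site}
\label{Section: Identification}

\subsubsection{Background}

On the half-line, the spectral measure of $\De+V$ at the endpoint determines $V$; see, e.g., \cite{GesztesySimon}. In higher dimensions, the known results use many more observation points. A finitely supported potential on $\Z^d$ is determined by its scattering matrix \cite{IsozakiKorotyaev}. A potential on a finite graph is determined by boundary spectral data, under a geometric condition on the boundary \cite{BlastenIsozakiLassasLu}. In the language of quantum control, a Hamiltonian can be identified through a gateway that infects the graph \cite{BurgarthMaruyama}, such as an entire side of a square grid.

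Time-dependent controls provide more data. Burgarth and Yuasa \cite{BurgarthYuasa} showed that the input-output behavior of a controllable finite-dimensional system determines its Hamiltonians up to a common unitary conjugation. To use this principle for the Anderson model, one needs to know that the model is irreducible, and that the unknown unitary cannot scramble the potential. These are the two parts of Theorem \ref{Theorem: Main}.

\subsubsection{New Results}

Inner products are linear in the second argument. Given $f,g\in\ell^2$, define the response function
\begin{align}
\label{Equation: Response}
\mc R_{V,f,g}(s_1,t_1,\ldots,s_n,t_n)=\big\langle g,\mr e^{-\mr is_1\De}\mr e^{-\mr it_1(\De+V)}\cdots\mr e^{-\mr is_n\De}\mr e^{-\mr it_n(\De+V)}f\big\rangle
\end{align}
for $n\geq1$ and $s_i,t_i\geq0$. This is the amplitude at the detector $g$ of a wave emitted by the source $f$, when the disorder is on for the durations $t_i$ and off for the durations $s_i$. Let $[V]$ denote the orbit of $V$ under the finite group of isometries that fix the origin.

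\begin{corollary}
\label{Corollary: One Site}
There is a Borel map $\mc T$, depending only on $d$, such that every admissible random potential satisfies
\[\mc T(\mc R_{V,\de_0,\de_0})=[V]\qquad\text{almost surely}.\]
\end{corollary}

Here, we identify a response function with its countably many values at rational times. Corollary \ref{Corollary: One Site} follows from a statement in which the probes are unknown:

\begin{corollary}
\label{Corollary: Unknown Probes}
Let $V,V'\in\mc V$, and let $f,g,f',g'\in\ell^2$ be nonzero. If $\mc R_{V,f,g}=\mc R_{V',f',g'}$, then there are a lattice isometry $\ga$ and a complex number $c\neq0$ such that
\[V'\circ\ga=V,\qquad f'=cU_\ga f,\qquad\text{and}\qquad g'=\bar c^{\,-1}U_\ga g.\]
\end{corollary}

\begin{proof}
On $\ell^2\oplus\ell^2$, let $\tilde\De=\De\oplus\De$ and $\tilde V=V\oplus V'$. Let $\mc A$ be the weakly closed algebra generated by $\mr e^{-\mr it\tilde\De}$ and $\mr e^{-\mr it(\tilde\De+\tilde V)}$ for $t\geq0$. By hypothesis,
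\begin{align}
\label{Equation: Vanishing Functional}
\big\langle g\oplus(-g'),X(f\oplus f')\big\rangle=0\qquad\text{for all }X\in\mc A.
\end{align}
Differentiating at $t=0$ shows that $\mc A$ contains the bounded operator $\tilde\De$, and hence also $\mr e^{\mr it\tilde\De}$. By the Trotter product formula, it contains $\mr e^{-\mr it\tilde V}$ for $t\geq0$. The averages $\frac1T\int_0^T\mr e^{\mr ita}\mr e^{-\mr it\tilde V}\,\mr dt$ converge strongly to $\mbf 1_{\{\tilde V=a\}}$ as $T\to\infty$. Since $\tilde V$ takes countably many values, $\mc A$ contains all of its spectral projections. Therefore, $\mc A$ contains the von Neumann algebra $\mc M$ generated by these projections and $\tilde\De$.

The commutant of $\mc M$ consists of the $2\times2$ operator matrices whose entries are intertwiners. Suppose that there is no nonzero intertwiner from $V$ to $V'$. Taking adjoints, there is none from $V'$ to $V$. By Theorem \ref{Theorem: Main}-(1), the commutant then consists of the operators $c_1I\oplus c_2I$. By the bicommutant theorem, $X\oplus0\in\mc M$ for every bounded $X$. Then \eqref{Equation: Vanishing Functional} gives $\langle g,Xf\rangle=0$ for every $X$, which is impossible.

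Thus, Theorem \ref{Theorem: Main}-(2) provides $\ga$ with $V'\circ\ga=V$. Conjugating the second summand by $U_\ga$, we may assume that $V'=V$. By Theorem \ref{Theorem: Main}-(1), $\mc M$ now contains $X\oplus X$ for every bounded $X$. Hence $\langle g,Xf\rangle=\langle g',Xf'\rangle$ for every $X$, which means that $f'=cf$ and $g'=\bar c^{\,-1}g$ for some $c\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary: One Site}]
The finitely supported functions form a core for $\De+V$. Thus, pointwise convergence of potentials implies strong convergence of the unitary groups, and $[V]\mapsto\mc R_{V,\de_0,\de_0}$ is a continuous map between Polish spaces. If all four probes in Corollary \ref{Corollary: Unknown Probes} equal $\de_0$, then $\ga(0)=0$. Our map is therefore injective on the Borel set $\{[V]:V\in\mc V\}$. By the Lusin-Souslin theorem \cite[Theorem 15.1]{Kechris}, a continuous map that is injective on a Borel set sends it to a Borel set and has a Borel inverse there. We let $\mc T$ be this inverse, extended by a constant.
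\end{proof}

\subsubsection{Open Problems}

Our argument uses the typicality of both potentials. It would be desirable to assume it for only one.

\begin{openproblem}
\label{Open Problem: All Potentials}
Let $V$ be a Bernoulli potential. Is it true that, almost surely, {\it every} potential $V'$ with $\mc R_{V',\de_0,\de_0}=\mc R_{V,\de_0,\de_0}$ belongs to $[V]$?
\end{openproblem}

One can also ask whether switching is necessary.

\begin{openproblem}
\label{Open Problem: Static}
Let $d\geq2$. Does the spectral measure of $\De+V$ at $\de_0$ determine $[V]$ almost surely?
\end{openproblem}

\subsection{Hidden Symmetries and Cyclic Vectors}
\label{Section: Symmetries}

\subsubsection{Background}

A hidden symmetry of the Anderson model would be a non-scalar bounded operator that commutes with $\De+\lambda V$ for all $\lambda\in\R$. When the single-site law has a density, much is known even for one value of $\lambda$. Simon \cite{Simon} and Jak\v si\'c and Last \cite{JaksicLast} proved cyclicity and simplicity results for the point and singular spectrum. Their methods rely on averaging over the value of the potential at a site. This tool is not available for Bernoulli disorder, an obstacle that is familiar from the study of localization \cite{BourgainKenig,DingSmart}.

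A finite-dimensional relative of the question is Godsil's conjecture \cite{Godsil}, proved by O'Rourke and Touri \cite{ORourkeTouri}. It states that the adjacency matrix of a uniformly random graph and the all-ones matrix generate the full matrix algebra with high probability. In that problem, there is one random bit for each pair of vertices. In ours, the graph is fixed and highly symmetric, and there is one random bit for each vertex.

\subsubsection{New Result}

\begin{corollary}
\label{Corollary: Irreducible}
Let $V$ be admissible. Almost surely, the following holds for all real $\lambda\neq\mu$. The unitary groups of $\De+\lambda V$ and $\De+\mu V$ generate the von Neumann algebra of all bounded operators on $\ell^2$. In particular, they have no common closed invariant subspace other than $\{0\}$ and $\ell^2$, and every nonzero vector is cyclic for the pair.
\end{corollary}

\begin{proof}
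On finitely supported functions, each of $\De$ and $V$ is a real linear combination of $\De+\lambda V$ and $\De+\mu V$, and is essentially self-adjoint. By the Trotter product formula, the algebra in question contains the unitary groups of $\De$ and $V$. Its commutant therefore consists of intertwiners from $V$ to itself. We conclude by Theorem \ref{Theorem: Main}-(1) and the bicommutant theorem.
\end{proof}

\subsubsection{Open Problem}

Corollary \ref{Corollary: Irreducible} is about linear combinations of evolutions. It is a necessary condition for the following control property.

\begin{openproblem}
Let $V$ be a Bernoulli potential. Is the group generated by $\mr e^{-\mr it\De}$ and $\mr e^{-\mr it(\De+V)}$, for $t\in\R$, almost surely strongly dense in the unitary group of $\ell^2$?
\end{openproblem}

\section{Intertwiners of Random Colorings}
\label{Section: Proof}

Theorem \ref{Theorem: Main} reduces to the case of two values. Given colorings $\xi,\xi':\Z^d\to\{0,1\}$, we write $D$ and $D'$ for the corresponding multiplication operators. An intertwiner from $\xi$ to $\xi'$ is a bounded operator $U$ with $U\De=\De U$ and $UD=D'U$. Its adjoint is an intertwiner from $\xi'$ to $\xi$. We write $U(x,y)=\langle\de_x,U\de_y\rangle$.

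\begin{theorem}
\label{Theorem: Technical}
There is a Borel set $\mc G\subset\{0,1\}^{\Z^d}$, which contains every finite-energy random coloring almost surely, such that:
\begin{enumerate}[(1)]
\item If $\xi\in\mc G$, then every intertwiner from $\xi$ to itself is a multiple of the identity.
\item If $\xi,\xi'\in\mc G$, then every intertwiner from $\xi$ to $\xi'$ is a multiple of some $U_\ga$.
\end{enumerate}
\end{theorem}

Section \ref{Section: Reduction} deduces Theorem \ref{Theorem: Main} from this statement. Section \ref{Section: Islands} defines $\mc G$. Sections \ref{Section: Coarse} and \ref{Section: Exact} prove (1) and (2) by deterministic arguments. Section \ref{Section: Probability} shows that $\mc G$ has full measure.

\subsection{Proof of Theorem \ref{Theorem: Main}}
\label{Section: Reduction}

Let $\mc V$ be the set of nonconstant potentials $V$ such that, for every $a\in\Q$, the coloring $\mbf 1_{\{V>a\}}$ is constant or belongs to $\mc G$. This set is Borel, and it contains every admissible potential almost surely.

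Let $V\in\mc V$. Choose $a\in\Q$ such that $\xi=\mbf 1_{\{V>a\}}$ is not constant, so that $\xi\in\mc G$. Part (1) follows from Theorem \ref{Theorem: Technical}-(1).

Next, let $U\neq0$ be an intertwiner from $V$ to $V'\in\mc V$, and let $\xi'=\mbf 1_{\{V'>a\}}$. By part (1), $U^*U$ is a positive multiple of the identity, so $U$ is injective. If $\xi'$ were constant, then we would have $UD=0$ or $U(1-D)=0$, which contradicts injectivity. Thus $\xi'\in\mc G$, and $U$ is a multiple of some $U_\ga$. Finally, \eqref{Equation: Intertwiner} for all thresholds gives $V'\circ\ga=V$.

\subsection{Proof of Theorem \ref{Theorem: Technical} Step 1. Islands}
\label{Section: Islands}

Let $B(y,r)$ be the closed $\ell^1$ ball in $\Z^d$ with center $y$ and radius $r$, and let $B_r=B(0,r)$. We regard $\ell^2(G)$, for $G\subset\Z^d$, as a subspace of $\ell^2$. Everything in this step depends on a coloring $\xi$ and a large integer $R$, which we call the scale. We set
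\begin{align}
\label{Equation: Parameters}
\rho=\big\lceil(\log R)^{1/(4d)}\big\rceil,\qquad m=\big\lceil(\log R)^2\big\rceil,\qquad j=\big\lceil(\log R)^5\big\rceil.
\end{align}

\begin{definition}
Let
\[W=\big\{\psi\in\ell^2:(1-D)\De^k\psi=0\text{ for all }0\leq k\leq\rho\big\},\]
and let $P$ be the orthogonal projection onto $W$. Define the self-adjoint operators
\[Y_0=P\De P\qquad\text{and}\qquad Y_k=P\De^kD\De^kP,\quad1\leq k\leq j.\]
\end{definition}

We use primes for the objects attached to $\xi'$. If $U$ is an intertwiner from $\xi$ to $\xi'$, then $UW\subset W'$ and $U^*W'\subset W$. Consequently,
\begin{align}
\label{Equation: Y Intertwined}
UP=P'U\qquad\text{and}\qquad UY_k=Y_k'U,\quad0\leq k\leq j.
\end{align}

\begin{definition}
\label{Definition: Forced}
A site $x$ is {\it forced} if
\[\de_x\in\mr{span}\big\{\De^k\de_z:0\leq k\leq\rho,~z\in B(x,3\rho),~\xi(z)=0\big\}.\]
Join two unforced sites whenever their distance is at most $2j$. The connected components of the resulting graph are called {\it islands}. For an island $G$, let $W_G=W\cap\ell^2(G)$.
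\end{definition}

Every site of color $0$ is forced, and every $\psi\in W$ vanishes at all forced sites. Distinct islands are more than $2j\geq2\rho$ apart. Thus, if $\psi\in W$ and $k\leq\rho$, then $\De^k(\mbf 1_G\psi)$ and $\De^k(\psi-\mbf 1_G\psi)$ have disjoint supports, whence $\mbf 1_G\psi\in W$. It follows that $W$ is the orthogonal sum of the spaces $W_G$. Since $\De$ and $\De^kD\De^k$ enlarge supports by at most $2j$, each $W_G$ is invariant under $Y_0,\ldots,Y_j$.

\begin{definition}
An island $G$ is {\it irreducible} if $W_G\neq\{0\}$ and no nonzero proper closed subspace of $W_G$ is invariant under all of $Y_0,\ldots,Y_j$. Two islands $G_1$ and $G_2$ are {\it related} if there is a nonzero bounded linear map $T:W_{G_1}\to W_{G_2}$ such that $TY_k=Y_kT$ for $0\leq k\leq j$.
\end{definition}

Given a subspace $F\subset\ell^2$ and a number $n\geq0$, let $\mc S_n(F)$ be the span of the vectors $X\psi$, where $\psi\in F$ and $X$ is a product of copies of $\De$ and $D$ with at most $n$ factors equal to $\De$. The empty product is allowed. Such an $X$ enlarges supports by at most $n$.

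\begin{definition}
\label{Definition: Good}
The coloring $\xi$ is {\it good at scale $R$} if the following hold:
\begin{enumerate}[(I)]
\item Every island that meets $B_{10R}$ has at most $m$ sites.
\item No two distinct islands that meet $B_{10R}$ are related.
\item For every $y\in B_R$, there is an irreducible island $G\subset B(y,\sqrt R)$ such that
\begin{align}
\label{Equation: Generation}
\de_{\tilde y}\in\mc S_{|\tilde y-y|+2\sqrt R}(W_G)\qquad\text{for all }\tilde y\in B_R.
\end{align}
\end{enumerate}
We let $\mc G$ be the set of colorings that are good at all sufficiently large scales.
\end{definition}

Being good at scale $R$ depends on finitely many colors, so $\mc G$ is Borel. The following is proved in Section \ref{Section: Probability}.

\begin{proposition}
\label{Proposition: Good}
Every random coloring with finite energy belongs to $\mc G$ almost surely.
\end{proposition}

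\subsection{Proof of Theorem \ref{Theorem: Technical} Step 2. Irreducibility and Distances}
\label{Section: Coarse}

\subsubsection{Proof of Part (1)}

Let $U$ be an intertwiner from $\xi\in\mc G$ to itself. Take $R$ large, and let $G$ be the island given by (III) for $y=0$. For any island $G_1$ that meets $B_{10R}$, \eqref{Equation: Y Intertwined} shows that $\mbf 1_{G_1}U$ maps $W_G$ to $W_{G_1}$ and commutes with the $Y_k$. If $G_1\neq G$, then this map is zero by (II). If $G_1=G$, then it is a scalar $c_R$ by Schur's lemma. Therefore, $(U-c_R)\psi$ vanishes on $B_{10R}$ for every $\psi\in W_G$.

Let $\tilde y\in B_R$. By \eqref{Equation: Generation}, we have $\de_{\tilde y}\in\mc S_{3R}(W_G)$. Since $U-c_R$ commutes with $\De$ and $D$, the vector $(U-c_R)\de_{\tilde y}$ vanishes on $B_{7R}$. Thus $U(x,\tilde y)=c_R\mbf 1_{\{x=\tilde y\}}$ for all $x,\tilde y\in B_R$. In particular, $c_R=U(0,0)$ does not depend on $R$, and letting $R\to\infty$ proves part (1).

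\subsubsection{Approximate Preservation of Distances}

From now until the end of Step 3, $U$ is a nonzero intertwiner from $\xi\in\mc G$ to $\xi'\in\mc G$. By part (1), both $U^*U$ and $UU^*$ are scalars. After rescaling, we may assume that $U$ is unitary.

\begin{lemma}
\label{Lemma: Distances}
For all large $R$, if $x,\tilde x,y,\tilde y\in B_R$ satisfy $U(x,y)\neq0$ and $U(\tilde x,\tilde y)\neq0$, then
\begin{align}
\label{Equation: Distances}
\big||x-\tilde x|-|y-\tilde y|\big|\leq5\sqrt R.
\end{align}
\end{lemma}

\begin{proof}
Let $G$ be the island of $\xi$ given by (III) for the site $y$. Let $\Sigma$ be the union of the supports of the vectors in $UW_G$. Since $UW_G\subset W'$, the set $\Sigma$ is covered by islands of $\xi'$.

We claim that $\Sigma\cap B_{10R}$ lies in a single island. Otherwise, there are distinct islands $G_1$ and $G_2$ of $\xi'$ that meet $B_{10R}$ and for which the maps
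\[T_i=\mbf 1_{G_i}U:W_G\to W'_{G_i},\qquad i=1,2,\]
are nonzero. They satisfy $T_iY_k=Y_k'T_i$. By Schur's lemma, $T_1^*T_1$ is a positive scalar. Hence $T_2T_1^*T_1\neq0$, and so $T_2T_1^*$ is a nonzero map from $W'_{G_1}$ to $W'_{G_2}$ that commutes with the $Y_k'$. This contradicts (II) for $\xi'$.

By \eqref{Equation: Generation}, the support of $U\de_{\tilde y}$ is within distance $|\tilde y-y|+2\sqrt R$ of $\Sigma$. Thus, there is a point of $\Sigma$ within this distance of $\tilde x$. In the same way, there is a point of $\Sigma$ within distance $2\sqrt R$ of $x$. Both points lie in $B_{10R}$, so they belong to the same island. By (I), this island has diameter at most $2jm\leq\sqrt R$. We conclude that $|x-\tilde x|\leq|y-\tilde y|+5\sqrt R$. The other half of \eqref{Equation: Distances} is the same statement for $U^*$.
\end{proof}

Fix one pair $(\tilde x,\tilde y)$ with $U(\tilde x,\tilde y)\neq0$. Applying Lemma \ref{Lemma: Distances} with $R=\max\{|x|,|y|,R_0\}$, for a large constant $R_0$, gives a constant $C_U$ such that
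\begin{align}
\label{Equation: Linear Growth}
U(x,y)\neq0\qquad\text{implies}\qquad|x|\leq2|y|+C_U\quad\text{and}\quad|y|\leq2|x|+C_U.
\end{align}
In particular, every row and every column of $U$ has finite support.

\subsection{Proof of Theorem \ref{Theorem: Technical} Step 3. Removing the Error}
\label{Section: Exact}

Let $S_v\de_x=\de_{x+v}$ denote translation by $v$, and let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$.

\begin{lemma}
\label{Lemma: Sublinear}
Let $T$ be a unitary on $\ell^2$ that commutes with $\De$. Suppose that
\begin{align}
\label{Equation: Sublinear}
\sup\big\{|v|:T(x,x+v)\neq0\text{ for some }x\in B_N\big\}=o(N)\qquad\text{as }N\to\infty.
\end{align}
Then $T=cS_v$ for some $v\in\Z^d$ and $|c|=1$.
\end{lemma}

\begin{proof}
Write $t_v(x)=T(x,x+v)$ and $\nabla_ef(x)=f(x+e)-f(x)$. The $(x,x+v)$ entry of the identity $\De T-T\De=0$ reads
\begin{align}
\label{Equation: Commutation}
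\sum_{|e|=1}\nabla_et_{v-e}=0,\qquad v\in\Z^d.
\end{align}
Let $C_N=[-N,N]^d\cap\Z^d$. By \eqref{Equation: Sublinear}, there is an integer $r=o(N)$ such that $t_v$ vanishes on $C_{3N}$ whenever $|v|>r$. We take $N$ so large that $2r+1\leq N$.

We claim that, for $0\leq s\leq2r+1$,
\begin{align}
\label{Equation: Differences}
\nabla_{e_1}^st_u=0\text{ on }C_{3N-s}\qquad\text{whenever }u_1>r-s.
\end{align}
For $s=0$, this is the definition of $r$. Taking $v=u+e_1$ in \eqref{Equation: Commutation} gives
\[\nabla_{e_1}^{s+1}t_u=-\sum_{|e|=1,~e\neq e_1}\nabla_e\nabla_{e_1}^st_{u+e_1-e}.\]
Every index on the right has first coordinate at least $u_1+1$, so \eqref{Equation: Differences} follows by induction.

The case $s=2r+1$ shows that, on each line of $C_{2N}$ parallel to $e_1$, every $t_u$ is a polynomial of degree at most $2r$. The same is true in the other coordinate directions. Suppose that $t_u$ is nonzero at some point of $C_{2N}$. Varying the coordinates of this point one at a time, we find at least $(4N+1-2r)^d$ points of $C_{2N}$ at which $t_u\neq0$. Hence $t_u$ has only $o(N^d)$ zeros in $C_{2N}$, uniformly in $u$.

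Let $E_N$ be the finite nonempty set of those $u$ for which $t_u$ is not identically zero on $C_{2N}$. Let $u^+$ and $u^-$ be its largest and smallest elements in the lexicographic order, and let $w=u^+-u^-$. Then $|w|\leq2r$. If $x$ and $x+w$ lie in $C_{2N}$, then
\[TT^*(x,x+w)=\sum_ut_u(x)\overline{t_{u-w}(x+w)}=t_{u^+}(x)\overline{t_{u^-}(x+w)}.\]
For large $N$, the right-hand side is nonzero for some such $x$. Since $TT^*=I$, we must have $w=0$. Thus $E_N$ is a single point for all large $N$. As $E_N$ increases with $N$, there is only one $u$ for which $t_u$ is not identically zero on $\Z^d$. Now \eqref{Equation: Commutation} with $v=u+e$ gives $\nabla_et_u=0$ for every $e$. Therefore $t_u$ is constant, and $T$ is a multiple of $S_{-u}$.
\end{proof}

\begin{remark}
One cannot replace $o(N)$ by $O(N)$ in \eqref{Equation: Sublinear}, as reflections show.
\end{remark}

We can now prove part (2) of Theorem \ref{Theorem: Technical}. For $1\leq i\leq d$, the unitary $T_i=U^*S_{e_i}U$ commutes with $\De$. If $T_i(y,\tilde y)\neq0$, then there is a site $x$ with $U(x+e_i,y)\neq0$ and $U(x,\tilde y)\neq0$. If also $y\in B_N$ and $N$ is large, then all four sites lie in $B_{5N}$ by \eqref{Equation: Linear Growth}. Lemma \ref{Lemma: Distances} then gives $|y-\tilde y|\leq1+5\sqrt{5N}$. Hence Lemma \ref{Lemma: Sublinear} applies, and $T_i=c_iS_{v_i}$. It follows that
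\[\sum_{|e|=1}S_e=\De=U^*\De U=\sum_{i=1}^d\big(c_iS_{v_i}+\bar c_iS_{-v_i}\big).\]
Translations are linearly independent. Thus, the $2d$ vectors $\pm v_i$ are exactly the $2d$ unit vectors, and every $c_i$ equals $1$.

Let $O$ be the signed permutation with $Ov_i=e_i$ for all $i$. Then $U_O^*S_{e_i}U_O=S_{v_i}=U^*S_{e_i}U$, so the unitary $UU_O^*$ commutes with all translations. Its rows have finite support, and hence it satisfies \eqref{Equation: Sublinear}. By Lemma \ref{Lemma: Sublinear}, it is a multiple of a translation. Therefore $U$ is a multiple of some $U_\ga$. It remains to prove Proposition \ref{Proposition: Good}.

\subsection{Proof of Theorem \ref{Theorem: Technical} Step 4. Probabilistic Estimates}
\label{Section: Probability}

Let $\xi$ satisfy \eqref{Equation: Finite Energy}. Below, $C,c>0$ depend only on $d$ and $p$, and $R$ is large in terms of $d$ and $p$. By the Borel-Cantelli lemma, it suffices to show that the probabilities that $\xi$ is not good at scale $R$ are summable.

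We use two consequences of \eqref{Equation: Finite Energy}, both obtained by revealing colors one at a time. Condition on all colors outside a set $\Lambda$ of $n$ sites. Then:
\begin{enumerate}[(F1)]
\item each pattern on $\Lambda$ has probability between $p^n$ and $(1-p)^n$; and
\item the set of sites of $\Lambda$ with a given color stochastically dominates a Bernoulli($p$) subset of $\Lambda$.
\end{enumerate}

\subsubsection{Preliminary: Growing an Octahedron}

For integers $r\geq1$ and $K\geq0$, let
\[\mathsf T_r(K)=\{n\in\N_0^r:|n|=K\}.\]
A function $f$ on $\mathsf T_r(K)$ is {\it balanced} if
\[\sum_{i=1}^rf(n+e_i)=0\qquad\text{for all }n\in\N_0^r\text{ with }|n|=K-1.\]
Given a set $Z\subset\mathsf T_r(K)$, we say that $\mathsf T_r(K)$ is {\it clean} for $Z$ if every balanced function that vanishes on $Z$ is zero. This property is increasing in $Z$.

\begin{lemma}
\label{Lemma: Clean}
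Let $u_r(K)$ be the probability that $\mathsf T_r(K)$ is not clean for a Bernoulli($p$) subset $Z$. For $1\leq r\leq d$ and $K\geq1$, one has $u_r(K)\leq C\exp\big(-cK^{2^{1-r}}\big)$.
\end{lemma}

\begin{proof}
Since $u_1(K)=0$, we may assume that $r\geq2$ and that the bound holds for $r-1$. For $a\in\N_0^r$ with $|a|\leq K$, let $\mathsf T^a$ be the set of $n\in\mathsf T_r(K)$ with $n\geq a$ coordinatewise. It is a copy of $\mathsf T_r(K-|a|)$, and balanced functions restrict to balanced functions on it. If $|a|<K$, then $\mathsf T^a\setminus\mathsf T^{a+e_i}$ is a copy of $\mathsf T_{r-1}(K-|a|)$, which we call a facet of size $K-|a|$. A balanced function that vanishes on $\mathsf T^{a+e_i}$ restricts to a balanced function on this facet. Consequently,
\begin{align}
\label{Equation: Facet Step}
\text{if }\mathsf T^{a+e_i}\text{ and }\mathsf T^a\setminus\mathsf T^{a+e_i}\text{ are clean, then so is }\mathsf T^a.
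\end{align}

We first show that $u_r(K)\leq1-c_0$ for all $K$, where $c_0>0$. Choose $\ell_0$ with $\sum_{\ell>\ell_0}u_{r-1}(\ell)\leq\frac12$. If $K\leq\ell_0$, then it suffices that $Z=\mathsf T_r(K)$. If $K>\ell_0$, then by \eqref{Equation: Facet Step} it suffices that $\mathsf T^{(K-\ell_0)e_1}\subset Z$ and that the facets $\mathsf T^{te_1}\setminus\mathsf T^{(t+1)e_1}$ are clean for $0\leq t<K-\ell_0$. These sets are disjoint, so we can take $c_0=\frac12p^{|\mathsf T_r(\ell_0)|}$.

Now let $\ell=\lfloor\sqrt K\rfloor$. The sets $\mathsf T^a$ with
\[a=\big(t(\ell+1),\,K-\ell-t(\ell+1),\,0,\ldots,0\big),\qquad t\in\N_0,\quad t(\ell+1)\leq K-\ell,\]
are disjoint copies of $\mathsf T_r(\ell)$, and there are at least $\lfloor\sqrt K/2\rfloor$ of them. Suppose that one of them is clean, and that all facets of size greater than $\ell$ are clean. Lowering $a$ to $0$ one unit at a time in \eqref{Equation: Facet Step}, we see that $\mathsf T_r(K)$ is clean. Therefore,
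\[u_r(K)\leq(1-c_0)^{\lfloor\sqrt K/2\rfloor}+r(K+1)^r\sup_{K'>\sqrt K}u_{r-1}(K'),\]
which completes the induction.
\end{proof}

From now on, $\alpha=2^{1-d}$. A {\it simplex of size $K$} in $\Z^d$ is the image of $\mathsf T_d(K)$ under a map $n\mapsto a+(\si_1n_1,\ldots,\si_dn_d)$, where $a\in\Z^d$ and $\si\in\{\pm1\}^d$. We call it {\it $0$-clean} if it is clean for its set of sites of color $0$, and {\it regular} if it is clean for each of the two colors. By (F2) and Lemma \ref{Lemma: Clean}, given the colors outside a simplex of size $K$,
\begin{align}
\label{Equation: Irregular}
\mbf P[\text{the simplex is not regular}]\leq C\mr e^{-cK^\alpha}.
\end{align}

For $b\in(\Z+\frac12)^d$ and $k\in\N_0$, define the octahedron
\[O_k(b)=\big\{x\in\Z^d:|x-b|\leq k+\tfrac d2\big\}.\]
Its $k$-th layer $O_k(b)\setminus O_{k-1}(b)$, where $O_{-1}(b)=\varnothing$, is the disjoint union of $2^d$ simplices of size $k$. These are given by $a=b+\si/2$ for $\si\in\{\pm1\}^d$.

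\begin{lemma}
\label{Lemma: Growth}
Let $L_k=\ell^2(O_k(b))$.
\begin{enumerate}[(a)]
\item If the simplices of layer $k+1$ are regular, then $L_{k+1}\subset L_k+\De L_k+D\De L_k$.
\item If the simplices of layer $k+1$ are $0$-clean, then
\[L_{k+1}\subset L_k+\De L_k+\mr{span}\{\de_z:z\in O_{k+1}(b),~\xi(z)=0\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\si$, and let $\mathsf S$ be the simplex of layer $k+1$ with signs $\si$. Let $x$ belong to the simplex of layer $k$ with the same signs. The neighbors $x+\si_ie_i$ lie in $\mathsf S$, and the neighbors $x-\si_ie_i$ lie in $O_k(b)$. Thus, the vector $h_x=\sum_i\de_{x+\si_ie_i}$ belongs to $L_k+\De L_k$, and $Dh_x$ belongs to $L_k+D\De L_k$.

A function on $\mathsf S$ is balanced exactly when it is orthogonal to all the $h_x$. If $f\in\ell^2(\mathsf S)$ is orthogonal to all $h_x$ and all $Dh_x$, then $Df$ and $(1-D)f$ are balanced, and regularity gives $f=0$. Hence the $h_x$ and $Dh_x$ span $\ell^2(\mathsf S)$, which proves (a). Similarly, if $\mathsf S$ is $0$-clean, then $\ell^2(\mathsf S)$ is spanned by the $h_x$ and the $\de_z$ with $z\in\mathsf S$ and $\xi(z)=0$. This proves (b).
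\end{proof}

\begin{lemma}
\label{Lemma: Forced}
Let $\beta=\alpha/(16d)$. Suppose that the sites of color $0$ in $B(x,3\rho)$ stochastically dominate a Bernoulli($p$) set. Then
\[\mbf P[x\text{ is not forced}]\leq\varepsilon_R:=\exp\big(-(\log R)^\beta\big).\]
\end{lemma}

\begin{proof}
Being forced is increasing in the set of sites of color $0$, so we may assume that this set is Bernoulli($p$). By Lemma \ref{Lemma: Clean}, we can choose $\ell_1$ with $2^d\sum_{K>\ell_1}u_d(K)\leq\frac12$. Let $\ell=\lfloor\sqrt\rho\rfloor$. Call $b$ a seed if $O_{\ell_1}(b)$ has color $0$ and all simplices in its layers $\ell_1+1,\ldots,\ell$ are $0$-clean. This has probability at least $c_1=\frac12p^{|O_{\ell_1}(b)|}$.

Consider the centers
\[b=x+(\tfrac12,\ldots,\tfrac12)+t(2\ell+2)e_1,\qquad t\in\N_0,\quad t\leq\sqrt\rho/4.\]
The octahedra $O_\ell(b)$ are disjoint, and $x\in O_\rho(b)\subset B(x,3\rho)$ for each of these centers. Suppose that one of them is a seed and that the simplices in its layers $\ell+1,\ldots,\rho$ are also $0$-clean. By Lemma \ref{Lemma: Growth}-(b) and induction on $k\leq\rho$,
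\[\ell^2(O_k(b))\subset\mr{span}\big\{\De^i\de_z:0\leq i\leq k,~z\in O_\rho(b),~\xi(z)=0\big\}.\]
Hence $x$ is forced. The probability that this argument fails is at most
\[(1-c_1)^{\sqrt\rho/4}+2^d\sqrt\rho\sum_{K>\ell}u_d(K)\leq C\mr e^{-c\rho^{\alpha/2}}.\]
Since $\rho^{\alpha/2}\geq(\log R)^{2\beta}$, the lemma follows.
\end{proof}

Note that $\varepsilon_R$ decays faster than every power of $\log R$.

\subsubsection{Proof of (I)}

Suppose that the island of some $x_0\in B_{10R}$ has more than $m$ sites. By connectivity, $B(x_0,2jm)$ contains at least $m+1$ unforced sites. Choosing greedily, we find among them
\[n=\lceil\log R\rceil\leq\frac{m+1}{(12\rho+1)^d}\]
sites whose mutual distances exceed $6\rho$. The balls of radius $3\rho$ around these sites are disjoint. By (F2) and Lemma \ref{Lemma: Forced}, any $n$ given sites with this separation are all unforced with probability at most $\varepsilon_R^n$. Therefore,
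\[\mbf P[\text{(I) fails}]\leq|B_{10R}|\big(|B_{2jm}|\varepsilon_R\big)^n\leq CR^d\exp\big(-\tfrac12(\log R)^{1+\beta}\big),\]
which is summable.

\subsubsection{Proof of (II)}

We first prove an estimate for deterministic subspaces.

\begin{lemma}
\label{Lemma: Tips}
Let $G_1,G_2\subset\Z^d$ be fixed sets of at most $m$ sites each, at distance greater than $2j$. For $i=1,2$, fix a subspace $F_i\subset\ell^2(G_i)$, and let $Y_k^{(i)}$ be the compression of $\De^kD\De^k$ to $F_i$. The probability that some nonzero linear map $T:F_1\to F_2$ satisfies $Y^{(2)}_kT=TY^{(1)}_k$ for all $1\leq k\leq j$ is at most
\[m(2j+1)^{m^2}(1-p)^j.\]
\end{lemma}

\begin{proof}
If such a $T$ exists, then consider the sites at which some vector in its range is nonzero, and choose one whose first coordinate is largest. There are at most $m$ possibilities for this site. We fix one of them, $x\in G_2$.

Let $E_0$ be the space of linear maps from $F_1$ to $F_2$ whose range is supported in the half-space $\{z:z_1\leq x_1\}$. Its dimension is at most $m^2$. For $1\leq k\leq j$, let
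\[E_k=\big\{T\in E_{k-1}:Y_k^{(2)}T=TY_k^{(1)}\big\}.\]
Say that $T$ {\it reaches} $x$ if $(T\psi)(x)\neq0$ for some $\psi\in F_1$. We must bound the probability that $E_j$ contains a map that reaches $x$.

Condition on all colors except $\eta_k=\xi(x+ke_1)$, $1\leq k\leq j$. These $j$ sites are at distance greater than $j$ from $G_1$, so the operators $Y_k^{(1)}$ are now fixed. If $T\in E_0$ and $\psi\in F_1$, then $\De^kT\psi$ is supported in $\{z:z_1\leq x_1+k\}$, and
\begin{align}
\label{Equation: Tip}
(\De^kT\psi)(x+ke_1)=(T\psi)(x).
\end{align}
Indeed, the only path of length $k$ from the half-space to $x+ke_1$ is the straight path from $x$. By the support property, $E_k$ depends only on $\eta_1,\ldots,\eta_k$.

Suppose that $E_{k-1}$ contains a map $T$ with $(T\psi)(x)\neq0$. By \eqref{Equation: Tip}, changing $\eta_k$ from $0$ to $1$ increases $\langle T\psi,Y_k^{(2)}T\psi\rangle$ by $|(T\psi)(x)|^2>0$. It does not affect $\langle T\psi,TY_k^{(1)}\psi\rangle$. Hence $E_k=E_{k-1}$ for at most one value of $\eta_k$.

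Now consider a string $(\eta_1,\ldots,\eta_j)$ for which $E_j$ contains a map that reaches $x$. The previous paragraph applies at every step. Thus, the string is determined by the set of indices at which $E_k\neq E_{k-1}$, together with the values of $\eta_k$ at these indices. There are at most $m^2$ such indices, since the dimension drops at each one. Therefore, there are at most $(2j+1)^{m^2}$ such strings. By (F1), each has conditional probability at most $(1-p)^j$.
\end{proof}

If (I) holds, then each island $G$ that meets $B_{10R}$ is a subset of $B_{11R}$ with at most $m$ sites. Moreover, $W_G$ is determined by $G$ and the colors within distance $\rho$ of $G$. Hence $(G,W_G)$ belongs to a deterministic family of at most
\[(CR)^{dm}\,2^{m(2\rho+1)^d}\leq\exp\big(C(\log R)^3\big)\]
pairs. For $k\geq1$, the restriction of $Y_k$ to $W_G$ is the compression of $\De^kD\De^k$ to $W_G$. Applying Lemma \ref{Lemma: Tips} to any two members of the family whose sets are more than $2j$ apart, we obtain
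\[\mbf P[\text{(I) holds and (II) fails}]\leq\exp\big(C(\log R)^3\big)(2j+1)^{m^2}(1-p)^j\leq\exp\big(-c(\log R)^5\big),\]
by \eqref{Equation: Parameters}. This is summable.

\subsubsection{Proof of (III)}

We describe a local pattern that produces the required island, and then show that it occurs near every site of $B_R$.

By Bertrand's postulate, there are primes $q_i\in(2^{i-1}\rho^2,2^i\rho^2]$ for $1\leq i\leq d$. Let
\[Q=\prod_{i=1}^d\{1,\ldots,q_i-1\},\qquad o=(1,\ldots,1),\qquad z_*=o-4\rho e_1.\]
Let $Q^+$ and $Q^{++}$ be the boxes obtained by enlarging $Q$ in every direction by $\rho$ and by $8\rho$, respectively. Set
\[k_0=\lfloor\rho^2/20\rfloor,\qquad K_0=\big\lceil(\log R)^{2/\alpha}\big\rceil,\qquad\Lambda=B_{3j+3K_0}.\]
Let $\mc E$ be the event that:
\begin{enumerate}[(E1)]
\item in $Q^{++}$, the sites of color $1$ are exactly those of $Q^+\cup\{z_*\}$;
\item every site outside $Q^{++}$ and within distance $2j$ of $Q^{++}$ is forced; and
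\item every simplex of size at least $k_0$ contained in $\Lambda\setminus Q^{++}$ is regular.
\end{enumerate}
This event depends only on the colors in $\Lambda$.

\smallskip
{\it The pattern occurs.}
Condition on the colors outside $\Lambda$. By (F1), the probability of (E1) is at least $p^{|Q^{++}|}$. Now condition on (E1) as well. If $x\notin Q^{++}$, then $B(x,3\rho)$ meets $Q^{++}$ only in sites of color $0$, so Lemma \ref{Lemma: Forced} still applies to $x$. The bound \eqref{Equation: Irregular} still applies to the simplices in (E3). The number of sites and simplices involved is at most a power of $\log R$. Hence (E2) and (E3) hold with conditional probability at least $\frac12$. Since $|Q^{++}|\leq C\rho^{2d}$, we get
\[\mbf P\big[\mc E~\big|~\xi(z),~z\notin\Lambda\big]\geq\exp\big(-C\sqrt{\log R}\big).\]
Each ball $B(y,\sqrt R)$ contains at least $R^{1/3}$ disjoint translates of $\Lambda$. Thus, except with probability at most $|B_R|\exp(-R^{1/4})$, for every $y\in B_R$ a translate of $\mc E$ occurs in a translate of $\Lambda$ inside $B(y,\sqrt R)$. In addition, by \eqref{Equation: Irregular},
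\begin{align}
\label{Equation: Large Simplices}
\text{every simplex of size at least $K_0$ contained in $B_{10R}$ is regular,}
\end{align}
except with probability at most $CR^d\sum_{K\geq K_0}\mr e^{-cK^\alpha}\leq\exp(-c(\log R)^2)$. Both bounds are summable.

It remains to deduce (III) from these events. Fix $y\in B_R$. To describe the pattern near $y$, we use coordinates in which it is the event $\mc E$ itself.

\smallskip
{\it The island.}
By (E1), we have $\ell^2(Q)\subset W$. In particular, the sites of $Q$ are unforced and lie in one island $G$. By (E1) and (E2), $G\subset Q^+\cup\{z_*\}$. We claim that
\[W_G=\ell^2(Q).\]
Let $\psi\in W_G$ and $\psi_1=\mbf 1_{Q^+}\psi$. The distance from $z_*$ to $Q^+$ is $3\rho$, so $\De^\rho\psi_1$ and $\De^\rho\de_{z_*}$ have disjoint supports. The site $z_*+\rho e_1$ has color $0$, and the value of $\De^\rho\psi$ there is $\psi(z_*)$. Hence $\psi(z_*)=0$. If $\psi\neq0$, then let $x$ be a point of its support whose $i$-th coordinate is largest. As in \eqref{Equation: Tip}, we have $(\De^\rho\psi)(x+\rho e_i)=\psi(x)\neq0$. Thus $x+\rho e_i$ has color $1$, so it lies in $Q^+$, and $x_i\leq q_i-1$. In the same way, the smallest $i$-th coordinate in the support is at least $1$. This proves the claim.

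\smallskip
{\it Irreducibility.}
On $\ell^2(Q)$, the operator $Y_0$ is the adjacency matrix of $Q$. Its eigenvectors and eigenvalues are
\[\varphi_\kappa(x)=\prod_{i=1}^d\sin\frac{\pi\kappa_ix_i}{q_i}\qquad\text{and}\qquad\sum_{i=1}^d2\cos\frac{\pi\kappa_i}{q_i},\qquad\kappa\in Q.\]
We check that these eigenvalues are distinct. Let $q\geq7$ be prime, and let $\zeta=\mr e^{2\pi\mr i/q}$. The numbers $\zeta^n+\zeta^{-n}$, for $1\leq n\leq(q-1)/2$, are linearly independent over $\Q$ and sum to $-1$. Each number $2\cos(\pi k/q)$ with $1\leq k\leq q-1$ is one of them, up to sign. Since $(q-1)/2\geq3$, the difference of two such numbers is rational only if it is zero. Now suppose that $\kappa$ and $\kappa'$ give the same eigenvalue. For each $i$, the number $2\cos(\pi\kappa_i/q_i)-2\cos(\pi\kappa_i'/q_i)$ then lies in two cyclotomic fields of coprime orders, so it is rational. Hence it is zero, and $\kappa=\kappa'$.

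Consequently, every subspace of $\ell^2(Q)$ that is invariant under $Y_0$ is spanned by some of the $\varphi_\kappa$. The site $z_*$ is at distance $4\rho$ from $o$, and farther from the rest of $Q$. Thus, on $\ell^2(Q)$, we have
\[Y_{4\rho}=\mbf 1_Q\De^{4\rho}\mbf 1_{Q^+}\De^{4\rho}\mbf 1_Q+\mbf 1_{\{o\}}.\]
The first term commutes with the reflections $x_i\mapsto q_i-x_i$, which multiply $\varphi_\kappa$ by $(-1)^{\kappa_i+1}$. Therefore,
\[\langle\varphi_\kappa,Y_{4\rho}\varphi_{\kappa'}\rangle=\varphi_\kappa(o)\varphi_{\kappa'}(o)\neq0\qquad\text{whenever }\kappa\not\equiv\kappa'\pmod2.\]
Suppose that a subspace is invariant under $Y_0$ and $Y_{4\rho}$ and contains $\varphi_{\kappa'}$. It then contains every $\varphi_\kappa$ with $\kappa\not\equiv\kappa'\pmod 2$. Applying this fact once more shows that it contains every $\varphi_\kappa$. Since $4\rho\leq j$, the island $G$ is irreducible.

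\smallskip
{\it Generation.}
Write $\mc S_n=\mc S_n(\ell^2(Q))$. We first leave the box $Q^{++}$. We claim that $\de_x\in\mc S_t$ whenever $t\in\N_0$ and
\begin{align}
\label{Equation: Pyramid}
x_1=q_1-1+t\qquad\text{and}\qquad1+t\leq x_i\leq q_i-1-t\quad\text{for }2\leq i\leq d.
\end{align}
For $t=0$, the site $x$ lies in $Q$. For $t\geq1$, we write
\[\de_x=\De\de_{x-e_1}-\de_{x-2e_1}-\sum_{i=2}^d\big(\de_{x-e_1+e_i}+\de_{x-e_1-e_i}\big).\]
Every site on the right lies in $Q$ or satisfies \eqref{Equation: Pyramid} with a smaller $t$. The claim follows by induction.

Choose $b_0\in(\Z+\frac12)^d$ within $\ell^\infty$ distance $1$ of
\[\big(q_1-1+\tfrac3{16}\rho^2,\,\tfrac12q_2,\ldots,\tfrac12q_d\big).\]
Every site of $O_{k_0+1}(b_0)$ satisfies \eqref{Equation: Pyramid} with $\rho^2/8\leq t\leq\rho^2/4$. In particular, this octahedron lies to the right of $Q^{++}$, and $\ell^2(O_{k_0}(b_0))\subset\mc S_{\rho^2}$.

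Next, we move the octahedron to the right. Since $O_{k_0}(b+e_1)\subset O_{k_0+1}(b)$, we can apply (E3) and Lemma \ref{Lemma: Growth}-(a) $K_0$ times to get
\[\ell^2(O_{k_0}(b_1))\subset\mc S_{\rho^2+K_0},\qquad\text{where }b_1=b_0+K_0e_1.\]

Finally, we enlarge the octahedron around $b_1$. We have $O_{K_0}(b_1)\subset\Lambda\setminus Q^{++}$, so its layers $k_0+1,\ldots,K_0$ consist of regular simplices by (E3). We now return to the original coordinates, in which $|b_1-y|\leq\sqrt R$. For $k\leq3R$, the octahedron $O_k(b_1)$ lies in $B_{10R}$, so the layers $K_0+1,\ldots,3R$ consist of regular simplices by \eqref{Equation: Large Simplices}. Lemma \ref{Lemma: Growth}-(a) therefore gives
\[\de_{\tilde y}\in\mc S_{\rho^2+K_0+|\tilde y-b_1|}\subset\mc S_{|\tilde y-y|+2\sqrt R}\qquad\text{for all }\tilde y\in B_R.\]
This is \eqref{Equation: Generation}, so (III) holds. The proofs of Proposition \ref{Proposition: Good} and Theorem \ref{Theorem: Technical} are complete.

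\end{document}
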